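\documentclass[letterpaper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}
\usepackage{algorithm}
\usepackage{enumerate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Median}{\mathrm{Median}}
\newcommand{\Stop}{\mathsf{stop}}

\begin{document}

\title{Private Selection by Deleting Losers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Talwar showed that one can compete with the best of $K$ randomized
candidates, each $\eps_1$-differentially private, at a total privacy cost
arbitrarily close to $2\eps_1$. The shortest proofs we know of write down the
output distribution of a selection algorithm and compare it factor by factor on
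neighboring datasets. We give a privacy proof that never computes this
distribution. A run on one dataset becomes a run on its neighbor when some of
its samples are deleted at random. The winner survives with probability at least
$e^{-2\eps_1}$, and deleting losers does not change who wins.

The algorithm we analyze is the random dropping algorithm of Cohen, Lyu, Nelson,
Sarl\'os and Stemmer. We obtain the full Liu--Talwar theorem, with pure privacy
and fewer oracle calls. The same argument covers thresholding, random stopping,
and the selection of several samples under a joint score.
\end{abstract}
\maketitle

\section{Introduction}

A differentially private algorithm~\cite{DMNS} behaves almost identically on
\emph{neighboring} datasets, that is, on datasets that agree in all but one
individual's record.

\begin{definition}[Differential Privacy]
A randomized algorithm $\M$ is $(\eps,\delta)$-DP if
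\[
  \Pr[\M(D)\in S]\le e^{\eps}\Pr[\M(D')\in S]+\delta
\]
whenever $D,D'$ are neighbors and $S$ is a measurable set of outputs. We
abbreviate $(\eps,0)$-DP to $\eps$-DP.
\end{definition}

The exponential mechanism~\cite{MT} privately chooses among options whose scores
have low sensitivity. Liu and Talwar~\cite{LT} studied options that are
themselves private algorithms, such as one private learner under $K$ settings of
its hyperparameters. We have oracle access to $\eps_1$-DP \emph{candidates}
$\M_1,\dots,\M_K$. A call to $\M_i(D)$ returns a \emph{sample} $(x,q)$, made of
a solution $x$ and its score $q$. We would like to release a sample whose score
reaches the best median,
\[
  \tau^*(D):=\max_i \Median(\M_i(D)),\qquad
  \Median(\M_i(D)):=\sup\Big\{\tau:\Pr_{(x,q)\sim\M_i(D)}[q\ge\tau]\ge\tfrac12\Big\}.
\]
Calling each candidate once and releasing the best result can cost $K\eps_1$ in
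privacy. The main theorem of~\cite{LT} brings the cost down to nearly $2\eps_1$,
and that paper also shows that the factor $2$ is needed.

\begin{theorem}[{\cite[Theorems 1.4 and 4.7]{LT}}]\label{thm:LT}
Let $\eps_1>0$, $\eps_0\in[0,1]$, $\beta>0$, $\delta\in(0,1)$, and let $R$ be a
positive integer. For $\eps_1$-DP candidates $\M_1,\dots,\M_K$, there is an
algorithm that returns either $\bot$ or an index $i$ with a sample from
$\M_i(D)$, and has the following properties.
\begin{enumerate}[(a)]
\item It is $(2\eps_1+\eps_0,\delta)$-DP.
\item It returns a sample of score at least $\tau^*(D)-1/R$ with probability at
  least $1-\beta-\delta/R$, and returns $\bot$ with probability at most
  $\beta+\delta$.
\item It always makes $O(B)$ calls, where
  \[
    B:=K\Big(\frac{R+1}{\beta^2}\Big)^{6+12\eps_1/\eps_0}
       \Big(\frac{\ln(R/\delta)}{\eps_0^2}+\frac{\ln(1/\eps_0)}{\beta}\Big).
  \]
  In expectation, the same bound holds with $\ln(1/\eps_0)$ replaced by $1$.
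\end{enumerate}
\end{theorem}

We give a short, self-contained proof of the following stronger statement.

\begin{theorem}\label{thm:main}
Let $\eps_1,\eps_0>0$, $\beta\in(0,1)$ and $a:=\max\{1,\eps_1/\eps_0\}$. For
$\eps_1$-DP candidates $\M_1,\dots,\M_K$, there is an algorithm $\M$ that
returns either $\bot$ or an index $i$ with a sample from $\M_i(D)$, and has the
following properties.
\begin{enumerate}[(a)]
\item It is $(2\eps_1+\eps_0)$-DP.
\item It returns a sample of score at least $\tau^*(D)$ with probability at
  least $1-\beta$.
\item It always makes at most $K\lceil 2\beta^{-a}\rceil$ calls.
\end{enumerate}
\end{theorem}

The algorithm draws a secret rate $p$, makes each of a fixed list of calls with
probability $p$, and releases the best sample. It is due to Cohen, Lyu, Nelson,
Sarl\'os and Stemmer~\cite{CLNSS}. So are the guarantee in part~(a) and the idea
of comparing rate $p$ on $D$ with rate $e^{-\eps_1}p$ on $D'$. Their proof, and
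that of Ghazi et al.~\cite{GKKKMZ} for a discrete version of the algorithm, are
the simplest earlier proofs we know of. Ours differs in two places.

\medskip\noindent{\bf Privacy:}
The earlier proofs fix a call $t$ and a value $y$, and derive the probability
that this call wins with this value:
\begin{equation}\label{eq:old}
  p\cdot\Pr[\text{call $t$ returns $y$}]\cdot
  \prod_{s\ne t}\big(1-p\cdot\Pr[\text{the result of call $s$ beats $(y,t)$}]\big).
\end{equation}
They apply privacy to the point mass and to each tail probability, and then
reassemble the product at the new rate. We replace this calculation by one step
of rejection sampling, which turns the samples drawn on $D$ into samples drawn
on $D'$ and keeps each of them, the winner included, with probability at least
$e^{-2\eps_1}$. No formula for the output distribution is needed. Ties, the
output $\bot$ and continuous outputs require no further work. The argument uses
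only one property of the maximum, that it is unchanged when losers are deleted,
so it also applies to selection rules that have no product formula
like~\eqref{eq:old}.

\medskip\noindent{\bf Utility:}
We bound the failure probability by a single integral. For $\eps_0<\eps_1$ this
gives $\lceil2\beta^{-a}\rceil$ calls per candidate, where
\cite[Theorem~3]{CLNSS} has $\lceil5(2/\beta)^{a}\log(1/\beta)\rceil$. For
$\eps_0=\eps_1$, both analyses give $\lceil 2/\beta\rceil$.

\subsection{Other Related Work}
Amplifying the success probability of a private algorithm goes back to Gupta et
al.~\cite{GLMRT}. The original proof of Theorem~\ref{thm:LT} estimates tail
probabilities by sampling, feeds the estimates to an extension of the sparse
vector technique~\cite{DNRRV} to find a threshold, and then samples until that
threshold is met. Papernot and Steinke~\cite{PS} obtained pure privacy at cost
$2\eps_1+\eps_0$ from a truncated negative binomial number of calls. This number
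is unbounded, and they analyze it through its generating function; see also
Koskela et al.~\cite{KRW}. Talwar~\cite{Talwar} showed that a polynomial
dependence on $1/\beta$ is unavoidable when the privacy cost may grow only by a
constant factor. We do not treat the online problem of~\cite{LT}, for which
Chaturvedi et al.~\cite{CHU} give nearly optimal bounds.

Our ingredients are classical. Rejection sampling is due to von
Neumann~\cite{vN}, and invariance under the deletion of losers is a standard
axiom of choice theory~\cite{Chernoff}. Splitting the output of a private
algorithm into a part that could have come from another input and a remainder is
also familiar, for instance from the ``clones'' of Feldman et al.~\cite{FMT} and
the target-charging technique of Cohen and Lyu~\cite{CL}. To our knowledge, the
coupling in Lemma~\ref{lem:delete} has not been used for private selection
before.

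\subsection{Organization}
Section~\ref{sec:prelim} fixes notation. Section~\ref{sec:select} proves
Theorem~\ref{thm:main} and deduces Theorem~\ref{thm:LT}.
Section~\ref{sec:apps}, which is not needed for either theorem, gives further
uses of the argument.

\section{Preliminary and Notations}\label{sec:prelim}

Throughout, $\theta:=e^{-\eps_1}$. Given neighbors $D,D'$, the likelihood ratio
of the $i$-th candidate is
\[
  r_i(y):=\frac{\Pr[\M_i(D')=y]}{\Pr[\M_i(D)=y]}.
\]
For outputs that are not discrete, $r_i$ is the density of $\M_i(D')$ with
respect to $\M_i(D)$. Since $\M_i$ is $\eps_1$-DP, this density exists and we
may take $\theta\le r_i\le1/\theta$ everywhere.

The function $\tau\mapsto\Pr[q\ge\tau]$ is left-continuous, so a candidate
reaches its median with probability at least $1/2$. As in~\cite{LT}, only the
final output of an algorithm is released.

\section{Private selection}\label{sec:select}

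Let $\M$ be Algorithm~\ref{alg:drop}. We write $A_p(D)$ for the output of its
last two steps at a fixed rate $p$, so that $\M(D)=A_{U^a}(D)$.
Theorem~\ref{thm:main}(c) holds because there are only $Km$ slots.

\begin{algorithm}[H]
\flushleft Input: $a\ge1$, $\beta\in(0,1)$, and oracle access to
$\M_1(D),\dots,\M_K(D)$.

Set up a list with $m:=\lceil2\beta^{-a}\rceil$ empty slots for each candidate.
\begin{itemize}
\item Draw $U$ uniformly from $[0,1]$ and set $p:=U^a$.
\item Fill each slot, independently with probability $p$, with a fresh sample
  from its candidate.
\item Output the \emph{winner}: the sample of highest score (the earliest one in
  a tie), with the index of its candidate. If the list is empty, output $\bot$.
\end{itemize}
\caption{Selection with random dropping~\cite{CLNSS}.}
\label{alg:drop}
\end{algorithm}

\subsection{Privacy}

\begin{lemma}\label{lem:delete}
For all neighbors $D,D'$, all $p\in[0,1]$ and every measurable set $S$ of
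outputs,
\[
  \Pr[A_{\theta p}(D')\in S]\ge\theta^2\Pr[A_p(D)\in S].
\]
\end{lemma}

\begin{proof}
Fill the list on $D$ at rate $p$, and then \emph{filter} it: independently keep
each sample $y$ of candidate $i$ with probability
$\theta r_i(y)\in[\theta^2,1]$, and delete it otherwise. A slot of candidate $i$
now holds a sample distributed according to the measure
\[
  p\,\M_i(D)\cdot\theta r_i=\theta p\,\M_i(D'),
\]
and is empty with the remaining probability. The slots are still independent, so
the filtered list is distributed as a list filled on $D'$ at rate $\theta p$.

Now condition on the original list. If it is empty, it stays empty. Otherwise
its winner is kept with probability at least $\theta^2$, and is then the winner
of the filtered list as well. So whenever the original list has its output in
$S$, the filtered list does too with probability at least $\theta^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
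The event $U\le\theta^{1/a}$ has probability $e^{-\eps_1/a}\ge e^{-\eps_0}$.
Conditioned on it, $U$ is uniform on $[0,\theta^{1/a}]$, so the rate is
distributed as $\theta$ times an unconditioned rate. By
Lemma~\ref{lem:delete},
\[
  \Pr[\M(D')\in S]\ \ge\ e^{-\eps_0}\Pr[A_{\theta U^a}(D')\in S]
  \ \ge\ e^{-\eps_0-2\eps_1}\Pr[\M(D)\in S].\qedhere
\]
\end{proof}

\subsection{Utility}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Take a candidate with median $\tau^*(D)$. Given $U=u$, each of its $m$ slots
independently receives a score of at least $\tau^*(D)$ with probability at least
$u^a/2$. The probability that none does is therefore at most
\[
  \int_0^1\Big(1-\frac{u^a}{2}\Big)^m du
  \le\int_0^\infty e^{-(u/\beta)^a}\,du
  =\beta\,\Gamma\Big(1+\frac1a\Big)\le\beta,
\]
where we used $m\ge2\beta^{-a}$ and the fact that $\Gamma\le1$ on $[1,2]$.
\end{proof}

\subsection{Recovering the original parameters}

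\begin{proof}[Proof of Theorem~\ref{thm:LT}]
If $\beta+\delta/R\ge1$, it suffices to output $\bot$ without making any call.
Otherwise $\beta<1$ and $\ln(R/\delta)\ge1-\delta/R>\beta$. For $\eps_0>0$,
parts (a) and (b) follow at once from Theorem~\ref{thm:main}. The first summand
of $B$ alone is at least $K\beta^{-11-24\eps_1/\eps_0}\ge K\beta^{-a}$, and we
make at most $3K\beta^{-a}$ calls. This gives both bounds in~(c).

At $\eps_0=0$ the bound $B$ is infinite, and we apply Theorem~\ref{thm:main}
with $\delta$ in place of $\eps_0$. A $(2\eps_1+\delta)$-DP algorithm is
$(2\eps_1,\delta)$-DP, because $z\le e^{-\delta}z+\delta$ for $z\in[0,1]$.
\end{proof}

\section{Applications}\label{sec:apps}

\subsection{Thresholding and random stopping}
The privacy bounds for the two other selection algorithms of Liu and Talwar have
the same explanation. Below, $Q$ is any $\eps_1$-DP algorithm with scored
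outputs, for example a call to a uniformly random candidate.

\begin{theorem}[{\cite[Theorems 1.2(a) and 1.3(a)]{LT}}]
Fix $\gamma\in(0,1)$, and a threshold $\tau$ that $Q$ reaches with positive
probability.
\begin{enumerate}[(a)]
\item Calling $Q(D)$ until a score of at least $\tau$ appears, and releasing that
  sample, is $2\eps_1$-DP.
\item Releasing the best of $N$ samples from $Q(D)$, where
  $\Pr[N=j]=\gamma(1-\gamma)^{j-1}$ for $j\ge1$, is $3\eps_1$-DP.
\end{enumerate}
\end{theorem}

\begin{proof}
Filter an infinite i.i.d.\ sequence from $Q(D)$ as in Lemma~\ref{lem:delete},
using the likelihood ratio of $Q$. Each term is kept independently with overall
probability $\theta$, and a kept term has law $Q(D')$. Hence the kept terms form
an infinite i.i.d.\ sequence from $Q(D')$.

For part (a), condition on the original sequence. Its first term of score at
least $\tau$ is kept with probability at least $\theta^2$, and is then the first
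such term of the filtered sequence.

For part (b), apply the same filtering to the algorithm that returns a symbol
$\Stop$ with probability $\gamma$ and otherwise calls $Q$. Its likelihood ratio
is $1$ at $\Stop$ and agrees with that of $Q$ elsewhere. Let $W(D)$ be the winner
among the samples before the first $\Stop$, or $\bot$ if there are none.
Filtering preserves $W$ if it keeps the first $\Stop$ and the winner, if any.
Given the original sequence, this has probability at least $\theta\cdot\theta^2$,
so $W$ is $3\eps_1$-DP. Finally, the best of $N$ samples lies in a given set $S$
of samples with probability $\Pr[W(D)\in S]/(1-\gamma)$.
\end{proof}

\subsection{Selecting several samples}
One may want a small ensemble of models whose quality depends on how its members
work together. The competing ensembles overlap, so the probability of winning no
longer factors as in~\eqref{eq:old}. This does not affect the deletion argument.

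\begin{theorem}
Let $g$ be a measurable real-valued function of tuples of at most $k$ samples,
not depending on the dataset. Change the last step of Algorithm~\ref{alg:drop}
to output the contents of a set of at most $k$ filled slots that maximizes $g$,
breaking ties by a fixed order on sets of slots. The resulting algorithm is
$(2k\eps_1+\eps_0)$-DP.
\end{theorem}

\begin{proof}
Given the original list, the filter keeps all the selected samples with
probability at least $\theta^{2k}$. Deleting other samples only removes
competing sets, so the selection is then unchanged. Thus Lemma~\ref{lem:delete}
holds with $\theta^{2k}$ in place of $\theta^2$, and we conclude as in the proof
of Theorem~\ref{thm:main}(a).
\end{proof}

\section{Conclusions}
We have derived the main theorem of Liu and Talwar from one coupling and one
integral. Each term of the privacy cost is the price of one event: $\eps_0$ for
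the secret rate falling by a factor $e^{-\eps_1}$, and $2\eps_1$ for the winner
surviving the filter. The filter relies on a bounded likelihood ratio. It would
be interesting to find an equally direct argument for the R\'enyi privacy bounds
of~\cite{PS,GKKKMZ}, where this ratio may be unbounded.

\end{document}
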